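\documentclass[11pt,twoside]{amsart}

\theoremstyle{plain}
\newtheorem{The}{Theorem}[section]
\newtheorem*{The*}{Theorem}
\newtheorem{Pro}[The]{Proposition}
\newtheorem{Lem}[The]{Lemma}
\newtheorem{Cor}[The]{Corollary}
\theoremstyle{remark}
\newtheorem*{Rem*}{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\scal}{scal}
\newcommand{\ed}{\mathrm{d}}
\newcommand{\C}{\mathbb{C}}

\begin{document}

\title[Harmonic morphisms and the Hopf fibration]{A short proof of the rigidity of harmonic morphisms on conformally flat 3-spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of Heller's theorem that a submersive harmonic morphism on a conformally flat $3$-sphere is the Hopf fibration, and we remove its non-degeneracy hypothesis. One integration by parts takes the place of the Chern--Simons functional.
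\end{abstract}

\maketitle

\section{Introduction}

A harmonic morphism from a $3$-manifold to a surface foliates its domain conformally by geodesics, and this places strong restrictions on the metric. Such maps have been classified on space forms by Baird and Wood, see \cite{BW}. Pantilie \cite{P} studied harmonic morphisms with one-dimensional fibers on conformally flat manifolds of dimension at least four. In dimension three, Heller \cite[Theorem 4.5]{He1} proved that a submersive harmonic morphism on a conformally flat $S^3$ is the Hopf fibration of a round metric, provided that the curvature $H$ of the horizontal distribution has no zeros. His argument evaluates the Chern--Simons functional in a frame adapted to the fibration, which requires a limit of boundary integrals, and then plays two integral inequalities against each other. We know of no other proof.

In this note we obtain the theorem from a single identity. Let $u$ be the divergence of the unit vector field $T$ along the fibers. We show that conformal flatness implies
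$$\dive(H\grad^h u)=H^3u,$$
where $\grad^h$ is the horizontal gradient. Multiplying by $u$ and integrating, one finds that $T$ is a Killing field. The classical theorems of Kuiper and Liouville then identify its flow with the Hopf action. With a few more lines the argument allows $H$ to have zeros, so our Theorem \ref{main} makes no assumption on $H$.

Two ideas are borrowed. Rescaling the metric to a Riemannian submersion and examining one component of the Cotton tensor is taken from \cite[Section 3.2]{He1}. Our equation \eqref{cotton} is the equation found there, in other variables, and we derive it from the beginning. Dividing a semilinear equation by its positive solution is the device behind the uniqueness theorem of Brezis and Oswald \cite{BO}. What is new here is to combine this with differentiation along the fibers. The case in which $T$ is known in advance to be Killing is treated by other methods in \cite{He2} and, locally, in \cite{AR}. No result of these papers is used below.

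\section{Harmonic Morphisms in Dimension Three}

We fix notation and write the metric in a local normal form. All objects are smooth.

\subsection{Harmonic Morphisms to Surfaces}
A map between Riemannian manifolds is a harmonic morphism if it pulls back local harmonic functions to harmonic functions. A submersion is horizontally conformal if its differential is conformal on the orthogonal complement of each fiber. We use the following standard description.

\begin{The*}[Baird--Eells \cite{BE}]
A submersion from a Riemannian $3$-manifold to a surface with a Riemannian metric is a harmonic morphism if and only if it is horizontally conformal and its fibers are geodesics.
\end{The*}

Throughout Sections 2 and 3, $\pi\colon(P^3,g)\to(M^2,h)$ is a submersive harmonic morphism, $P$ is oriented, and $T$ is a unit vector field tangent to the fibers. Put $\theta=g(T,\cdot)$. Since the fibers are geodesics,
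\begin{equation}\label{geod}
\ed\theta(T,Z)=g(\nabla_TT,Z)-g(\nabla_ZT,T)=0\qquad\text{for all }Z.
\end{equation}
The \emph{curvature function} $H$ of the horizontal distribution $\ker\theta$ and the \emph{expansion} $u$ are defined by
$$\theta\wedge\ed\theta=H\vol,\qquad u=\dive T.$$
Thus $H$ vanishes exactly where the curvature of the horizontal distribution does. We write $\grad^h$ for the orthogonal projection of the gradient to $\ker\theta$.

\subsection{An Adapted Frame}\label{frame}
Take isothermal coordinates $(x,y)$ on $M$ and regard them as functions on an open subset of $P$. Horizontal conformality and \eqref{geod} give
\begin{equation}\label{normal}
g=\theta^2+w^{-2}(\ed x^2+\ed y^2),\qquad \ed\theta=f\,\ed x\wedge\ed y
\end{equation}
with functions $w>0$ and $f$. From $\ed\ed\theta=0$ we get $Tf=0$. The frame $X,Y,T$ dual to $\ed x,\ed y,\theta$ satisfies
\begin{equation}\label{brackets}
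[X,T]=[Y,T]=0,\qquad [X,Y]=-fT.
\end{equation}
Order the coordinates so that $w^2\vol=\theta\wedge\ed x\wedge\ed y$. This form is invariant under $X$, $Y$ and $T$. Hence, for all functions $\xi,\eta$,
\begin{equation}\label{div}
\dive\big(w^2(\xi X+\eta Y)\big)=w^2(X\xi+Y\eta),
\end{equation}
and
\begin{equation}\label{Hu}
H=fw^2,\qquad u=-2\,\frac{Tw}{w},\qquad \grad^hu=w^2\big((Xu)X+(Yu)Y\big).
\end{equation}
The forms $\theta$, $\ed x$, $\ed y$ are invariant under $T$, so \eqref{normal} also gives
\begin{equation}\label{lie}
\mathcal L_Tg=u\,(g-\theta^2).
\end{equation}
In particular, $T$ is a Killing field on any open set where $u=0$.

\section{The Expansion on Conformally Flat $3$-Manifolds}

A metric is conformally flat if it is locally a positive multiple of a flat one. In dimension three its Schouten tensor $S=\Ric-\frac14\scal\cdot g$ then satisfies
\begin{equation}\label{codazzi}
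(\nabla_AS)(B,C)=(\nabla_BS)(A,C)
\end{equation}
for all $A,B,C$; that is, its Cotton tensor vanishes. See for example \cite[Theorem 17]{Mo}. One component of this equation is enough for us.

\subsection{The Divergence Identity}
In the frame of Section \ref{frame} define the operators
$$Lv=XXv+YYv,\qquad Dv=X(fXv)+Y(fYv).$$

\begin{Lem}\label{lemcotton}
If $g$ is conformally flat, then
\begin{equation}\label{cotton}
4\,\frac{Dw}{w}+Lf=2f^3w^2.
\end{equation}
\end{Lem}

\begin{proof}
In this proof $\nabla$, $R$, $\Ric$ and $S$ refer to the metric
$$w^2g=\ed x^2+\ed y^2+w^2\theta^2,$$
which is conformally flat as well. It has the orthonormal frame $X,Y,N=T/w$. Put
$$c=\tfrac12fw,\qquad p=\frac{Xw}{w},\qquad q=\frac{Yw}{w}.$$
By \eqref{brackets} we have $[X,Y]=-2cN$, $[N,X]=pN$ and $[N,Y]=qN$, so the Koszul formula yields
\begin{align*}
\nabla_XX&=0, & \nabla_XY&=-cN, & \nabla_XN&=cY,\\
\nabla_YX&=cN, & \nabla_YY&=0, & \nabla_YN&=-cX,\\
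\nabla_NX&=cY+pN, & \nabla_NY&=-cX+qN, & \nabla_NN&=-pX-qY.
\end{align*}
With $R(A,B)=[\nabla_A,\nabla_B]-\nabla_{[A,B]}$ it follows that
\begin{align*}
R(X,Y)Y&=\nabla_Y(cN)+2c\nabla_NY=-3c^2X+(Yc+2qc)N,\\
R(N,X)X&=-\nabla_X(cY+pN)-p\nabla_NX=-(Xc+2pc)Y+(c^2-Xp-p^2)N,\\
R(N,Y)Y&=\nabla_Y(cX-qN)-q\nabla_NY=(Yc+2qc)X+(c^2-Yq-q^2)N.
\end{align*}
As $Xp+p^2+Yq+q^2=Lw/w$, we read off
\begin{gather*}
\Ric(X,N)=Yc+2qc,\qquad \Ric(Y,N)=-(Xc+2pc),\\
2\Ric(N,N)-\Ric(X,X)-\Ric(Y,Y)=8c^2-Lw/w.
\end{gather*}
Now apply \eqref{codazzi} to $X,Y,N$. The scalar curvature cancels, and we obtain
\begin{align*}
0&=X\big(S(Y,N)\big)-Y\big(S(X,N)\big)+c\big(2S(N,N)-S(X,X)-S(Y,Y)\big)\\
&=-X(Xc+2pc)-Y(Yc+2qc)+8c^3-c\,Lw/w.
\end{align*}
Since $2(Xc+2pc)=wXf+3fXw$, and likewise for $Y$, this says
$$2f^3w^3=X(wXf+3fXw)+Y(wYf+3fYw)+fLw=wLf+4Dw.\qedhere$$
\end{proof}

\begin{Pro}\label{identity}
If $g$ is conformally flat, then
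\begin{equation}\label{key}
\dive(H\grad^hu)=H^3u.
\end{equation}
\end{Pro}

\begin{proof}
The field $T$ annihilates $f$ and commutes with $X$ and $Y$. So it commutes with $D$ and annihilates $Lf$. Applying $T$ to \eqref{cotton} gives
$$w\,D(Tw)-(Tw)\,Dw=f^3w^3\,Tw.$$
Substitute $Tw=-\frac12uw$ and use the product rule:
$$f^3w^4u=w\,D(uw)-uw\,Dw=X(fw^2Xu)+Y(fw^2Yu).$$
By \eqref{div} and \eqref{Hu}, this equation multiplied by $w^2$ is \eqref{key}.
\end{proof}

\subsection{The Compact Case}
The sign of the right hand side of \eqref{key} forces the expansion to vanish.

\begin{Cor}\label{killing}
If $P$ is closed and $g$ is conformally flat, then $T$ is a Killing field on the open set $\{H\neq0\}$.
\end{Cor}

\begin{proof}
Put $W=u\grad^hu$ and $Q=|\grad^hu|^2+H^2u^2$. By \eqref{key},
$$\dive(HW)=HQ.$$
If $H$ has no zeros, integration over each component of $P$ gives $Q=0$. In general we use $H_\varepsilon=\sqrt{H^2+\varepsilon^2}\geq\varepsilon>0$, for which
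$$\dive(H_\varepsilon W)=\frac{H}{H_\varepsilon}\dive(HW)+\frac{\varepsilon^2}{H_\varepsilon}\dive W.$$
The left hand side has integral zero, so
$$\int_P\frac{H^2}{H_\varepsilon}\,Q\vol\leq\varepsilon\int_P|\dive W|\vol.$$
Letting $\varepsilon\to0$ we get $\int_P|H|\,Q\vol=0$. Thus $u=0$ wherever $H\neq0$, and \eqref{lie} finishes the proof.
\end{proof}

\section{Rigidity on Conformally Flat $3$-Spheres}

Let $g_0$ be the metric of the unit sphere $S^3\subset\C^2$, and let $\pi_0\colon S^3\to\C P^1$, $\pi_0(z_1,z_2)=[z_1:z_2]$, be the Hopf fibration. The M\"obius group $\mathrm O^+(4,1)$ is the group of conformal transformations of $(S^3,g_0)$. We need three classical facts; see \cite{Ku} for the first and \cite{KP} for background.
\begin{enumerate}
\item[(a)] (Kuiper) A closed, simply connected, conformally flat $3$-manifold is conformally diffeomorphic to $(S^3,g_0)$.
\item[(b)] (Liouville) A conformal vector field on a connected open subset of $(S^3,g_0)$ extends to the generator of a one-parameter group of M\"obius transformations. A M\"obius transformation which fixes a nonempty open set pointwise is the identity.
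\item[(c)] A compact group of M\"obius transformations is conjugate to a subgroup of $\mathrm O(4)$. Indeed, by averaging it fixes a timelike vector.
\end{enumerate}

If $\pi\colon(S^3,g)\to(S^2,h)$ is a submersive harmonic morphism, a global unit vertical field $T$ exists because $S^3$ is simply connected. So the previous sections apply.

\begin{Lem}\label{fibers}
The fibers of $\pi$ are circles which all have the same length. The set $\{H\neq0\}$ is a nonempty union of fibers.
\end{Lem}

\begin{proof}
A proper submersion is a fiber bundle, and its fibers are connected here since $S^3$ is connected and $S^2$ is simply connected. The preimage of an embedded arc in $S^2$ is therefore an annulus tangent to $T$. By \eqref{geod}, $\ed\theta$ vanishes on it. By Stokes' theorem the integrals of $\theta$ over its two boundary fibers, which are their lengths, agree.

Since $H=fw^2$ and $Tf=0$, the set $\{H\neq0\}$ is a union of fibers. If it were empty, $\theta$ would be closed by \eqref{normal}, hence the differential of a function on $S^3$. It would vanish at a maximum of that function, contradicting $\theta(T)=1$.
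\end{proof}

Scaling $g$ and composing with a conformal diffeomorphism of the target both preserve harmonic morphisms. Up to these operations and isometries, the Hopf fibration is the only example.

\begin{The}\label{main}
Let $g$ be a conformally flat metric on $S^3$ and let $\pi\colon(S^3,g)\to(S^2,h)$ be a submersive harmonic morphism. Then $g$ is round and $\pi$ is the Hopf fibration. More precisely, after multiplying $g$ by a constant, there are an isometry $\Phi\colon(S^3,g)\to(S^3,g_0)$ and a conformal diffeomorphism $\psi\colon\C P^1\to(S^2,h)$ such that $\pi=\psi\circ\pi_0\circ\Phi$.
\end{The}

\begin{proof}
Scale $g$ so that all fibers have length $2\pi$. By (a) we may assume that $g$ is a positive function times $g_0$. Let $U$ be a connected component of $\{H\neq0\}$. By Lemma \ref{fibers} it exists and is a union of fibers.

By Corollary \ref{killing}, $T|_U$ is Killing for $g$, hence conformal for $g_0$. By (b) it extends to a M\"obius vector field $V$ on $S^3$. The flow of $V$ at time $2\pi$ is the identity on $U$, hence on $S^3$. So this flow is a compact group. By (c) and the normal form of a skew-symmetric matrix we may assume, after a M\"obius transformation, that
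$$V(z_1,z_2)=(imz_1,inz_2)$$
with integers $m,n\geq0$.

Put $r=\sqrt{g_0(V,V)}$ and $\alpha=g_0(V,\cdot)$. In the coordinates $z_1=e^{i\varphi_1}\cos s$, $z_2=e^{i\varphi_2}\sin s$ we have $\alpha=m\cos^2s\,\ed\varphi_1+n\sin^2s\,\ed\varphi_2$, and so $\alpha\wedge\ed\alpha=\pm2mn\vol_{g_0}$. On $U$ the field $V=T$ has unit length for $g$. Hence
\begin{equation}\label{onU}
g=r^{-2}g_0,\qquad\theta=r^{-2}\alpha,\qquad |H|=\frac{2mn}{r}\qquad\text{on }U.
\end{equation}
It follows that $m,n\geq1$, and since $r\leq\max(m,n)$, that $|H|\geq2$ on $U$. So $H$ has no zeros on the closure of $U$. The component $U$ is therefore closed as well as open, and $U=S^3$.

Now the circles $\{z_2=0\}$ and $\{z_1=0\}$ are orbits of $T$, that is, fibers of $\pi$. Their lengths are $2\pi/m$ and $2\pi/n$, so $m=n=1$. Thus $r=1$ and $g=g_0$ by \eqref{onU}, and the fibers of $\pi$ are those of $\pi_0$. Two surjective submersions with the same fibers differ by a diffeomorphism of the targets, so $\pi=\psi\circ\pi_0$. Finally, $\psi$ is conformal because both submersions are horizontally conformal for $g_0$.
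\end{proof}

\begin{Rem*}
Under the hypothesis of \cite{He1} that $H$ has no zeros, $U=S^3$ from the start. The function $H_\varepsilon$ in Corollary \ref{killing} and the computation of $|H|$ in \eqref{onU} can then be omitted.
\end{Rem*}

The consequence for lens spaces drawn in \cite{He1} also holds without an assumption on $H$.

\begin{Cor}
Let $(P,g)$ be conformally flat and let $\kappa\colon S^3\to P$ be a covering, for example of a lens space. If $\pi\colon(P,g)\to(S^2,h)$ is a submersive harmonic morphism, then $g$ has constant positive curvature and $\pi\circ\kappa$ is the Hopf fibration in the sense of Theorem \ref{main}.
\end{Cor}

\begin{proof}
Apply Theorem \ref{main} to $\pi\circ\kappa$ and the metric $\kappa^*g$.
\end{proof}

\end{document}
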